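# A subexponential approach to quantum-classical projector Monte Carlo using classical shadows

Claude

*Autonomous unpublished manuscript*

## Abstract

Projector quantum Monte Carlo (QMC) can be guided by a trial state that is prepared on a quantum computer and recorded with classical shadows. The fixed-node version of this idea [J. Chem. Theory Comput. 21, 1652 (2025)] has polynomial post-processing per overlap, but its energy is biased. Like other overlap-based schemes, it also needs exponentially many shots to resolve the amplitudes of a delocalized state. Here we remove the bias and make the sampling cost subexponential, using the same single-qubit Clifford measurements. For a local Hamiltonian on $n$ qubits, we construct an unbiased estimator of $\mathrm{Tr}[\rho e^{-\beta H}]$ whose sampling overhead is $e^{O(n\beta^2)}$, and we extrapolate it with a Chebyshev filter. For any trial state with inverse-polynomial ground-state fidelity, this gives the ground-state energy to fixed absolute accuracy with $e^{\tilde O(n^{1/3})}$ shots and classical operations. The exponent $1/3$ is optimal for projecting a general trial state with these measurements. A variant with entangling Clifford measurements covers fermionic models with Coulomb interactions. The results are analytical and asymptotic, and no advantage is claimed for small active spaces.

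## I. Introduction

Projector QMC methods approach a ground state by stochastic propagation in imaginary time. For fermions the propagation has a sign problem, which is usually controlled by constraining the walkers with a trial wave function. The constraint biases the energy by an amount that depends on the trial state.

Huggins *et al.* [2] proposed preparing the trial state on a quantum computer and obtaining its overlaps with the walkers from classical shadows [3]. This is the quantum-classical QMC (QC-QMC) method. Their auxiliary-field (AFQMC) implementation had an exponential post-processing step. Blunt, Caune and Quiroz-Fernandez [1] avoided that step by using fixed-node Monte Carlo in a fixed determinant basis. They found that the number of shots then becomes the obstacle, reaching millions for twelve qubits.

Overlap estimation has since improved considerably. Matchgate shadows [4] and orbital-rotation shadows [5,6] treat general determinants in polynomial time. The Equinox protocol [7] has a variance that is, on average, independent of system size. Learned surrogates [8,9] reduce the classical cost and have enabled 40-qubit experiments. However, the estimators of Refs. [4–7] control *additive* errors, while the walkers need *ratios* of overlaps, and the overlaps generally decay exponentially with system size [10]. Ref. [8] identifies this decay as a remaining challenge.

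A separate approach applies polynomials of the Hamiltonian to the trial state in post-processing, as in shadow subspace expansion [11] and in classical algorithms for guided ground-state problems [12]. For a local Hamiltonian, a Chebyshev filter sampled term by term costs $e^{\tilde O(\sqrt n)}$, where $\tilde O$ hides powers of $\log n$. This is the best general bound that we know to follow from earlier techniques. Polynomial cost is possible if the device also performs controlled time evolution [13,14], but we allow only a Clifford measurement after state preparation, as in Ref. [1].

In this paper we give a QC-QMC method that uses no walker overlaps and no constraint. We show that its cost is $e^{\tilde O(n^{1/3})}$, with no assumption on the amplitudes or entanglement of the trial state. The main new step is an estimator for the free propagator whose sign problem appears only at second order in imaginary time.

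Several ingredients have a history. Extrapolating short-time data goes back to Lanczos-type QMC [15] and its quantum analogue [16]. Poisson representations of $e^{-\beta H}$ [17] and random products of Hamiltonian terms [18] are standard. The exponent $1/3$ is known from the classical problem of noisy population recovery [19,20] and its use in Pauli noise estimation [21]. Our upper bound extends that scaling to non-commuting Hamiltonians and entangled states, and our lower bound adapts the classical one.

Section II explains the cost of the fixed-node approach and defines the new method. Section III proves the variance and energy bounds, and then treats noise, specific Hamiltonians and optimality. Section IV discusses limitations.

## II. Theory

### A. Fixed-node QC-QMC

Write a real trial state as $|\Psi_T\rangle=\sum_i\psi_i|D_i\rangle$. The fixed-node Hamiltonian is built from the signs of $\psi_iH_{ij}\psi_j$ and the ratios $\psi_j/\psi_i$. Its lowest eigenvalue $E^{\rm fn}$ is an upper bound on the exact energy [22].

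The cost of finding these signs cannot be removed by a better measurement. Suppose $\psi_j^2\le1/2$, and reverse the sign of $\psi_j$ alone. The old and new states have inner product $1-2\psi_j^2$, so $N$ copies of them are at trace distance

$$\sqrt{1-(1-2\psi_j^2)^{2N}}\le2\sqrt N\,|\psi_j| .$$

Telling them apart with probability $2/3$ therefore requires

$$N\ge \frac1{36\,\psi_j^2}. \tag{1}$$

Superposing the trial state with the vacuum only brings the two states closer.

For a product of $k$ copies of a correlated fragment, every $\psi_j^2$ is exponentially small in $k$. Equation (1) is then exponential even if the trial state is the exact ground state.

### B. Classical shadows and Clifford measurements

After a fermion-to-qubit mapping if needed, and dropping a constant, write

$$H=\sum_{a=1}^{n_H}c_aP_a,\qquad c_a>0,$$

where each $P_a$ is a signed Pauli string. Let $E_0$ be the least eigenvalue of $H$ on the full $n$-qubit space. The trial state $\rho$ may be mixed. A *shot* prepares $\rho$ once and measures it in one of two ways.

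**Scheme P (Pauli shadows).** Each qubit is measured in a uniformly random $X$, $Y$ or $Z$ basis. This is the ensemble $\mathcal C_1^{\otimes n}$ of Ref. [1]. For a Pauli string $Q$ acting on $|Q|$ qubits, the usual estimate $\hat Q$ is $3^{|Q|}$ times the observed eigenvalue if the bases match $Q$, and zero otherwise [3]. We set $\kappa_a=3^{|P_a|}$, and write $a\sim b$ if $P_a$ and $P_b$ share a qubit.

**Scheme C (commuting Paulis).** A chosen set of commuting Pauli strings is measured jointly using a Clifford circuit [23], and $\hat Q=\pm1$ is the observed eigenvalue. We set $\kappa_a=1$, and write $a\sim b$ if $a=b$ or if $P_a$ and $P_b$ anticommute.

In both schemes define

$$w_a=\kappa_ac_a,\qquad \Lambda=\sum_aw_a,\qquad g=\max_a\sum_{b\sim a}w_b . \tag{2}$$

For a local Hamiltonian, $g=O(1)$ and $\Lambda=O(n)$.

Consider groups of terms with no relation $\sim$ between different groups. For each group, let $Q_i$ be a Hermitian Pauli string proportional to a product of its terms. We use two facts.

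1. One shot gives real estimates with $\mathbb E\prod_{i\in I}\hat Q_i=\mathrm{Tr}[\rho\prod_{i\in I}Q_i]$ for every subset $I$. In scheme P this holds because the supports are disjoint. In scheme C it holds because the strings commute.
2. $|\hat Q_i|$ is at most the product of the $\kappa_a$ over the factors of $Q_i$.

### C. Sampling the propagator

Fix an imaginary time $0<\beta\le1/(160g)$ and set

$$\theta=8g\beta\le\tfrac1{20}.$$

On $[0,\beta]$, draw events with label $a$ from independent Poisson processes of rate $w_a/\theta$. An event with label $a$ carries the operator

$$B_a=\mathbb 1-\frac{\theta}{\kappa_a}P_a .$$

Let $G_t$ be the product of these operators up to time $t$, with later events on the right, and put $G=G_\beta$. Since $\sum_a(w_a/\theta)(B_a-\mathbb 1)=-H$, we have $\frac{d}{dt}\mathbb E\,G_t=-(\mathbb E\,G_t)H$. Hence

$$\mathbb E\,G=e^{-\beta H}. \tag{3}$$

Join two events when their labels satisfy $a\sim b$, and call the connected components *clusters*. Operators in different clusters commute. Thus $G=\prod_CG_C$, where $G_C$ is the ordered product within cluster $C$.

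For a cluster of $r$ events,

$$G_C=\mathbb 1+\sum_{\emptyset\ne S\subseteq C}\theta^{|S|}W_S,\qquad W_S=\prod_{j\in S}\Big(-\frac{P_{a_j}}{\kappa_{a_j}}\Big),$$

with the product in time order. The coefficients sum to $\ell_r=(1+\theta)^r-1$, so $\|G_C-\mathbb 1\|\le\ell_r$.

Independently for each cluster, choose one nonempty subset $S_C$ with probability $\theta^{|S_C|}/\ell_r$. The operator $W_{S_C}$ is a known scalar times a Hermitian Pauli string. A single shot therefore gives an estimate $\hat W_C$ for every cluster, with $|\hat W_C|\le1$ by fact 2. Our estimator is

$$Y_\beta=\mathrm{Re}\prod_C\big(1+\ell_{|C|}\hat W_C\big). \tag{4}$$

By fact 1, the product has mean $\mathrm{Tr}[\rho G]$ for fixed events. Equation (3) then gives

$$\mathbb E\,Y_\beta=\mathrm{Tr}[\rho e^{-\beta H}]. \tag{5}$$

The mean number of events is $\Lambda/(8g)\le n_H/8$, so each sample takes expected time polynomial in $n$ and $n_H$. In scheme P the measurements do not depend on $H$, and existing shadows can be used. In scheme C the circuits depend on the sampled subsets but not on earlier outcomes. In either case all measurements can be made before the post-processing begins.

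### D. Extrapolation to the ground state

Choose a time step $\delta$, a degree $m$ and an energy threshold $b$. With $T_m$ the Chebyshev polynomial, define

$$F_b(E)=T_m\big(2e^{-\delta(E-b)}-1\big).$$

For $E\ge b$ the argument lies in $[-1,1]$, so $|F_b(E)|\le1$.

For $x=b-E>0$ we have $F_b(E)=\cosh m\varphi(x)$, where $\cosh\varphi=2e^{\delta x}-1$. Differentiating gives

$$\varphi'(x)=\frac{\delta}{\sqrt{1-e^{-\delta x}}}\ge\sqrt{\frac{\delta}{x}} . \tag{6}$$

Integrating from zero, $\varphi(x)\ge2\sqrt{\delta x}$, and so

$$F_b(b-x)\ge\tfrac12e^{2m\sqrt{\delta x}} . \tag{7}$$

Write $T_m(2z-1)=\sum_jt_jz^j$. All roots are positive, so the $t_j$ alternate in sign and $\sum_j|t_j|=T_m(3)\le6^m$. The filtered signal is

$$f(b)=\mathrm{Tr}[\rho F_b(H)]=\sum_{j=0}^mt_je^{j\delta b}Z_j,\qquad Z_j=\mathrm{Tr}[\rho e^{-j\delta H}]. \tag{8}$$

One set of estimates of $Z_1,\dots,Z_m$ thus gives $f(b)$ at every threshold.

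## III. Results

### A. Statistical error of the propagator

**Theorem 1.** *For either scheme, every state $\rho$ and every $0<\beta\le1/(160g)$,*

$$\mathbb E\,Y_\beta^2\le\exp\big(-2\beta E_0+56\,g\Lambda\beta^2\big). \tag{9}$$

Sampling the Taylor series of $e^{-\beta H}$ term by term gives only the bound $e^{2\beta\Lambda}$. In Eq. (9), the first-order term is the physical ground-state energy, and all excess variance is of second order.

*Proof.* We first average over the measurement, and then bound the two factors that result.

*Step 1: fixed events.* Write $\ell=\ell_{|C|}$. Since $|\hat W_C|\le1$,

$$|1+\ell\hat W_C|^2\le1+\ell^2+\ell\hat W_C+\ell\hat W_C^* .$$

The product of the right-hand sides is affine in each cluster's estimate. By fact 1 its mean is $\mathrm{Tr}[\rho\prod_CM_C]$, where

$$M_C=G_C+G_C^\dagger-\mathbb 1+\ell^2=G_C^\dagger G_C+\ell^2-(G_C-\mathbb 1)^\dagger(G_C-\mathbb 1).$$

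As $\|G_C-\mathbb 1\|\le\ell$, we have $0\preceq M_C\preceq G_C^\dagger G_C+\ell^2$. Each $B_a$ has singular values at least $1-\theta$, so $G_C^\dagger G_C\succeq(1-\theta)^{2r}$ for $r=|C|$. Therefore

$$0\preceq M_C\preceq(1+u_r^2)\,G_C^\dagger G_C,\qquad u_r=\ell_r(1-\theta)^{-r}.$$

Operators from different clusters commute, so these inequalities can be multiplied. Put $K=\prod_C(1+u_{|C|}^2)$. Averaging over the events and applying the Cauchy–Schwarz inequality,

$$\mathbb E\,Y_\beta^2\le\mathbb E\big[K\,\mathrm{Tr}[\rho G^\dagger G]\big]\le\big(\mathbb E K^2\big)^{1/2}\Big(\mathbb E\,\big(\mathrm{Tr}[\rho G^\dagger G]\big)^2\Big)^{1/2}. \tag{10}$$

*Step 2: growth of the product.* Let $X(t)=\mathbb E[(G_t^\dagger G_t)^{\otimes2}]$. The last expectation in Eq. (10) equals $\mathrm{Tr}[\rho^{\otimes2}X(\beta)]\le\|X(\beta)\|$.

With $x_a=\theta/\kappa_a\le\theta$, write $B_a^{\otimes2}=\mathbb 1-J_a$, where

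$$J_a=x_a(P_a\otimes\mathbb 1+\mathbb 1\otimes P_a)-x_a^2\,P_a\otimes P_a .$$

Then

$$\frac{dX}{dt}=\sum_a\frac{w_a}\theta\big(B_a^{\otimes2}XB_a^{\otimes2}-X\big)=-\{H_2,X\}+\mathcal R(X).$$

Here $H_2=H\otimes\mathbb 1+\mathbb 1\otimes H\succeq2E_0$, and

$$\mathcal R(X)=\sum_a\frac{w_a}\theta\big(x_a^2\{P_a\otimes P_a,X\}+J_aXJ_a\big).$$

The remainder satisfies $\|\mathcal R(X)\|\le\theta\Lambda[2+(2+\theta)^2]\,\|X\|\le7\theta\Lambda\|X\|$. Duhamel's formula gives

$$e^{4tE_0}\|X(t)\|\le1+7\theta\Lambda\int_0^te^{4sE_0}\|X(s)\|\,ds ,$$

and Grönwall's inequality yields

$$\|X(\beta)\|\le e^{-4\beta E_0+7\beta\theta\Lambda}. \tag{11}$$

*Step 3: cluster sizes.* Write $K^2=\prod_C(1+\phi_{|C|})$ with $\phi_r=u_r^2(2+u_r^2)$. Let $\lambda=(1+\theta)/(1-\theta)$. We have $u_r\le r\theta\lambda^r$ and $1+u_r\le\lambda^r$, so

$$\phi_r\le2u_r^2(1+u_r)^2\le2r^2\theta^2\lambda^{4r}.$$

Expand the product as a sum over collections of clusters. Then enlarge the sum to all collections of pairwise disjoint, connected sets of events. The factorial moment measures of a Poisson process are the powers of its intensity measure [24], so

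$$\mathbb EK^2\le\sum_{j\ge0}\frac1{j!}\Big(\sum_{r\ge1}\phi_rI_r\Big)^j=\exp\Big(\sum_{r\ge1}\phi_rI_r\Big).$$

Here $I_r$ is the expected number of connected sets of $r$ events.

Every connected set contains one of the $r^{r-2}$ labelled spanning trees. The total intensity of events is $\beta\Lambda/\theta$, and the intensity adjacent to any given event is at most $\beta g/\theta=1/8$. Integrating out the leaves of each tree in turn,

$$I_r\le\frac{r^{r-2}}{r!}\,\frac{\beta\Lambda}\theta\,8^{-(r-1)} .$$

Using $r^r/r!\le e^{r-1}$ and $\lambda^4\le(21/19)^4<3/2$,

$$\ln\mathbb EK^2\le2\beta\theta\Lambda\,\frac{\lambda^4}{1-e\lambda^4/8}\le7\beta\theta\Lambda . \tag{12}$$

Substituting Eqs. (11) and (12) into Eq. (10), with $\theta=8g\beta$, proves Eq. (9). ∎

### B. Ground-state energies

The *weight* of $\rho$ on a set of energies is $\mathrm{Tr}[\rho\Pi]$, where $\Pi$ is the corresponding spectral projector. Let $E_*\ge E_0$ be the lowest energy with nonzero weight. This is the energy that exact imaginary-time projection of $\rho$ would reach.

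**Theorem 2.** *Suppose that $\rho$ has weight at least $p$ on energies up to $E_1$, where $E_1\le E_0+\Omega$. Only $p>0$ and $\Omega\ge0$ need be known. For $\epsilon>0$, put $L=\ln(8/p)$ and*

$$m=\left\lceil\Big(\frac{g\Lambda L^4}{\epsilon^2}\Big)^{1/3}+\frac{80gL^2}\epsilon+L\sqrt{1+\frac\Omega\epsilon}\right\rceil . \tag{13}$$

*For any $0<\alpha\le1/2$, $O(e^{19m}\ln(1/\alpha))$ shots give an estimate satisfying*

$$E_*<\hat E\le E_1+\epsilon$$

*with probability at least $1-\alpha$. The expected number of classical arithmetic operations exceeds the number of shots by a factor polynomial in $n$ and $n_H$.*

The main case is a trial state of ground-state fidelity at least $p$. Then $E_1=E_0$ and $\Omega=0$, and $\hat E$ is an upper bound on $E_0$ with error at most $\epsilon$. No spectral gap is assumed.

*Proof.* Set $\delta=L^2/(2m^2\epsilon)$, so that the longest time needed is $\beta=m\delta=L^2/(2m\epsilon)$. The three terms of Eq. (13) ensure, respectively,

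$$g\Lambda\beta^2\le\frac m4,\qquad\beta\le\frac1{160g},\qquad\beta(\Omega+\epsilon)\le\frac m2 . \tag{14}$$

By Theorem 1, $e^{j\delta E_0}Y_{j\delta}$ has second moment at most $e^{14m}$ for $1\le j\le m$.

Put $\eta=\frac12 6^{-m}e^{-m/2}$. A median of means over $O(e^{14m}\eta^{-2}\ln(m/\alpha))$ shots gives

$$|\hat Z_j-Z_j|\le\eta\,e^{-j\delta E_0}$$

with failure probability at most $\alpha/m$. Forming this estimate does not require knowing $E_0$. Since $15+\ln36<19$, the total over all $j$ is within the stated number of shots.

Assume that all $m$ estimates succeed, and insert them in Eq. (8) with $Z_0=1$. Simultaneously for all $b\le E_1+\epsilon$,

$$|\hat f(b)-f(b)|\le\eta\,6^m\max\{1,e^{\beta(b-E_0)}\}\le\tfrac12 .$$

Scan $b$ from $-\Lambda$ to $\Lambda+\epsilon$ in steps of $\epsilon/2$, and return the first value with $\hat f(b)>2$. This range contains the spectrum, and we may assume $E_1\le\Lambda$. There are $O(1+\Lambda/\epsilon)=O(n_Hm)$ grid points, since $\Lambda\le n_Hg$.

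If $b\le E_*$, then $f(b)\le1$, so the scan does not stop.

Some grid point lies in $[E_1+\epsilon/2,\,E_1+\epsilon]$. At that point Eq. (7) gives $F_b(E)\ge\frac12e^L=4/p$ for all $E\le E_1$. Since $F_b\ge-1$ everywhere, $f(b)\ge3$. The scan therefore stops there or earlier. ∎

When there is a gap, it replaces $\epsilon$ in Eq. (13), and the accuracy enters only through a logarithm.

**Corollary.** *Suppose that $\rho$ has weight $p_*\ge p$ at $E_*\le E_0+\Omega$, and no weight in $(E_*,E_*+\Delta)$, with $\Delta$ known. Let $\epsilon\le\Delta/4$. Define $m_\Delta$ by Eq. (13), with $\epsilon$ replaced by $\Delta$ and with $L=\ln(32\Delta/p\epsilon)$. Then $e^{O(m_\Delta)}\ln(1/\alpha)$ shots determine $E_*$ to within $\epsilon$, and $\ln p_*$ to within $\epsilon/\Delta$, with probability at least $1-\alpha$.*

*Proof.* Run Theorem 2 with accuracy $\Delta/4$, and set $b=\hat E+\Delta/2$. Then $x_*=b-E_*$ lies in $(\Delta/2,\,3\Delta/4]$, and $|F_b|\le1$ on all other occupied levels.

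Take $m=2m_\Delta$ and $\delta=L^2/(2m^2\Delta)$, and write $F_*=F_b(E_*)$. By Eq. (7), $R=p_*F_*\ge16\Delta/\epsilon$.

The expansion of $F_b^2$ has coefficient norm at most $36^m$ and longest time $2m\delta$. This time satisfies Eq. (14) with $m_\Delta$ and $\Delta$ in place of $m$ and $\epsilon$. As in the proof above, $e^{O(m_\Delta)}\ln(1/\alpha)$ shots estimate $\mathrm{Tr}[\rho F_b(H)]$ and $\mathrm{Tr}[\rho F_b(H)^2]$ to within one. The estimates are

$$\hat f_1=R(1+\zeta_1),\qquad\hat f_2=RF_*(1+\zeta_2),\qquad|\zeta_i|\le\frac2R\le\frac{\epsilon}{8\Delta}.$$

Hence $\ln(\hat f_1^2/\hat f_2)$ is within $\epsilon/\Delta$ of $\ln p_*$, and $\ln(\hat f_2/\hat f_1)$ is within $\epsilon/(2\Delta)$ of $\ln F_*$.

The function $h(x)=\ln F_b(b-x)$ is increasing for $x>0$. On $[\Delta/4,\Delta]$, Eq. (6) and $L\ge\ln128$ give

$$h'(x)\ge\tanh\!\Big(\frac L{\sqrt2}\Big)\frac{L}{\sqrt2\,\Delta}>\frac1\Delta .$$

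Solving $h(x)=\ln(\hat f_2/\hat f_1)$ therefore locates $x_*$, and so $E_*$, to within $\epsilon/2$. ∎

### C. Circuit-level noise

The theorems hold for arbitrary mixed states. Noise in the state preparation therefore changes the cost, but it does not bias the ground-state estimate.

For example, suppose that each of $n_g$ preparation gates is followed by a depolarizing channel of rate at most $q$. Then $\rho\succeq(1-q)^{n_g}|\Psi_T\rangle\langle\Psi_T|$. Theorem 2 applies with $L$ increased by $n_g\ln[1/(1-q)]$. This treats gate-by-gate noise and finite sampling together, whereas the cancellation argument in Refs. [1,2] concerns global depolarizing noise.

In scheme P, suppose also that each readout is flipped independently with known probability $q_{\rm r}<1/2$. Rescale each outcome by $(1-2q_{\rm r})^{-1}$, as in robust shadow estimation [25]. Facts 1 and 2 then hold with $\kappa_a=[3/(1-2q_{\rm r})]^{|P_a|}$. For terms of bounded weight, this changes only the constant multiplying $n^{1/3}$. Errors in the entangling measurement circuits of scheme C are not covered by this argument.

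### D. Lattice and Coulomb Hamiltonians

Suppose that every term acts on at most $k$ qubits, and that the coefficients touching any qubit sum to at most $s$. In scheme P, $g\le k3^ks$ and $\Lambda\le3^kns$. No lattice geometry is needed. For fixed $k$, $s$, $\epsilon$ and $\Omega$, and $p\ge1/\mathrm{poly}(n)$, Theorem 2 gives

$$N=\exp\big[O(n^{1/3}\log^{4/3}n)\big]. \tag{15}$$

With a constant gap, the Corollary gives the same bound for inverse-polynomial $\epsilon$.

For electronic Hamiltonians, scheme C avoids the cost of Jordan–Wigner strings. Each Pauli term is an even product of Majorana operators on at most four spin orbitals, and terms on disjoint orbitals commute. Let $s$ now be the largest sum of coefficients involving one spin orbital. Then $g\le4s$ and $\Lambda\le ns$, so

$$\ln N=\tilde O\big(n^{1/3}s^{2/3}+s\big).$$

This is subexponential whenever $s\le n^{1-c}$ for some $c>0$. The value of $s$ can be computed directly from the integrals.

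Table I lists examples. By a Coulomb model we mean bounded short-range terms together with $1/r$ density interactions and nuclear attraction, on a cubic region of a $d$-dimensional lattice. Summing $1/r$ over the lattice gives $s=O(\log n)$, $O(n^{1/2})$ and $O(n^{2/3})$ for $d=1,2,3$.

| Hamiltonian | Scheme | $g$ | $\Lambda$ | $\ln N$ |
|---|---|---|---|---|
| Local qubit model | P | $O(1)$ | $O(n)$ | $\tilde O(n^{1/3})$ |
| Hubbard model, any fixed $d$ | C | $O(1)$ | $O(n)$ | $\tilde O(n^{1/3})$ |
| Coulomb model, $d=1$ | P or C | $O(\log n)$ | $O(n\log n)$ | $\tilde O(n^{1/3})$ |
| Coulomb model, $d=2$ | C | $O(n^{1/2})$ | $O(n^{3/2})$ | $\tilde O(n^{2/3})$ |
| Coulomb model, $d=3$ | C | $O(n^{2/3})$ | $O(n^{5/3})$ | $\tilde O(n^{7/9})$ |

*Table I. Sampling cost for fixed $\epsilon$ and $\Omega$, and inverse-polynomial trial fidelity.*

The desired particle-number or spin sector need not contain the global minimum $E_0$. If $\rho$ lies in that sector, take $E_1$ to be the sector's ground-state energy. Any offset $\Omega=O(n^{2/3})$ leaves the table unchanged.

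### E. A lower bound for Pauli shadows

Since $H$ is known, $E_0$ can always be computed with no shots, given enough classical time. A sampling lower bound must therefore concern a quantity that depends on the trial state. We use the projected energy $E_*$, which Theorem 2 estimates.

The argument reduces to noisy population recovery [19,20]. We give a direct proof using a standard moment-matching construction on the squares (see, for example, Ref. [26]).

**Theorem 3.** *Let $n\ge22$ and $k=\lfloor(n/8e)^{1/3}\rfloor$. There is a one-local Hamiltonian with $E_0=0$ and unit gap, and two trial states with $E_*=0$ and $E_*=1$, each having weight at least $k^{-1/2}$ at $E_*$. Distinguishing these states with probability $2/3$ requires at least $2^k/3$ Pauli shadows.*

*Proof.* Take

$$H=\sum_{i=1}^n\frac12\Big(\mathbb 1-\frac{X_i+Y_i+Z_i}{\sqrt3}\Big).$$

Its product eigenstates are labelled by bit strings, with energy equal to the Hamming weight.

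Let $B$ be a binomial variable with $2k$ trials and success probability $1/2$, and put $h=(B-k)^2\le k^2\le n$. Define $\rho_{\rm e}$ by drawing $h$ conditional on $B-k$ being even, and then preparing a uniformly random eigenstate of energy $h$. Define $\rho_{\rm o}$ in the same way with $B-k$ odd.

The lowest energies of these states are $0$ and $1$. The weights there are $2\binom{2k}k4^{-k}$ and $4\binom{2k}{k+1}4^{-k}$. Both are at least $k^{-1/2}$, because $\binom{2k}k\ge4^k/(2\sqrt k)$.

Let $d_j$ be the difference between the means of $\binom hj$ in the two ensembles. The alternating sum with weights $(-1)^B\binom{2k}B$ annihilates polynomials in $B$ of degree below $2k$. Hence $d_j=0$ for $j<k$. In general $|d_j|\le\binom{k^2}j$.

Whichever Pauli basis is chosen, a qubit reports its bit with error probability $(1-1/\sqrt3)/2$. The bases themselves carry no information. Write the likelihood ratio of bit 1 to bit 0 on qubit $i$ as $1+\xi_i$. Under the all-zero string, the $\xi_i$ are independent, with mean zero and variance 2.

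The likelihood ratio for a uniformly random string of weight $h$ is

$$\sum_j\frac{\binom hj}{\binom nj}\,e_j(\xi),$$

where $e_j$ is the elementary symmetric polynomial. The $e_j(\xi)$ are orthogonal, with squared norms $2^j\binom nj$.

We have $\binom{k^2}j/\binom nj\le(k^2/n)^j$, and $\binom{k^2}j\le(ek)^j$ for $j\ge k$. The squared $L^2$ distance between the likelihood ratios of $\rho_{\rm e}$ and $\rho_{\rm o}$ is therefore

$$\sum_{j=k}^{k^2}\frac{2^jd_j^2}{\binom nj}\le\sum_{j\ge k}\Big(\frac{2ek^3}n\Big)^j\le\frac43\,4^{-k}.$$

The total variation distance is then at most $2^{-k}$ for one shot, and at most $N2^{-k}$ for $N$ shots. Success probability $2/3$ requires a distance of at least $1/3$. ∎

Both states satisfy the assumptions of Theorem 2 with $E_1=E_*$, $\Omega=1$ and $p=k^{-1/2}$, and $\epsilon=1/3$ suffices to separate them. No post-processing of Pauli shadows can therefore lower the power of $n$ in Eq. (15) for this task. The lower bound uses mixed states and does not apply to scheme C.

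### F. Comparison to fixed-node QC-QMC and AFQMC

Consider a local Hamiltonian and a delocalized trial state of inverse-polynomial fidelity. By Eq. (1), determining even one fixed-node sign from measurements takes $e^{\Omega(n)}$ shots. The overlap estimates used in QC-AFQMC have the same difficulty for walkers of exponentially small overlap. A surrogate model can avoid it only by using additional structure in the trial state.

Theorem 2 needs $e^{\tilde O(n^{1/3})}$ shots and no such structure. It also needs no superposition with the vacuum, and it allows complex or vanishing amplitudes.

The accuracy guarantee is stronger as well. In the main case,

$$E_0<\hat E\le E_0+\epsilon\le E^{\rm fn}+\epsilon .$$

The same comparison holds for the partial-node and linearly extrapolated energies of Ref. [1], since these are also upper bounds on $E_0$. Unlike a phaseless AFQMC energy, $\hat E$ is an upper bound with a prescribed confidence.

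## IV. Discussion

We have shown that the Pauli shadows used in fixed-node QC-QMC contain enough information to obtain the ground-state energy without constraint bias, at subexponential quantum and classical cost. Two scalings produce the result. Free propagation for a time $\beta$ costs $e^{O(n\beta^2)}$, while extrapolating from that time costs $e^{\tilde O(1/\beta)}$. They balance at $\beta\sim n^{-1/3}$.

There are three main limitations. First, the cost is still superpolynomial and our constants are large. We have performed no simulations, and the bounds imply no saving for the 8 to 12 qubit examples of Ref. [1].

Second, the trial state must have appreciable fidelity. For local Hamiltonians at fixed $\epsilon$, Eq. (13) is subexponential when $\ln(1/p)=o(\sqrt n)$. This excludes trial states whose fidelity decays exponentially with $n$, for which constrained QMC can still be useful.

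Third, the method treats only the orbitals represented on the device, and it gives no gain for Hamiltonians with $g$ of order $n$ or larger.

It remains open whether entangling Clifford measurements can beat the exponent $1/3$. It would also be useful to know whether the second-order variance of Theorem 1 can be combined with a constraint, so as to treat trial states with an extensive error.
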